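\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
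\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Monodromy kernels on simply connected surfaces]{Monodromy kernels for sufficiently ample linear systems on simply connected surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the fundamental group of the space of smooth curves in any sufficiently ample linear system on a simply connected surface $X$, modulo the relations coming from one fixed plane curve singularity. The quotient is an extension of an $r$-spin mapping class group by a Heisenberg group built from $H_2(X)$, which we determine up to finite ambiguity. The main tool is a lift of the point-pushing map to the fundamental group of the discriminant complement, obtained from a Lefschetz theorem for curves with a marked point.
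\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a simply connected smooth complex projective surface, let $L$ be a very ample line bundle on $X$, and let $U_L=|L|\setminus\Delta$ be the space of smooth curves in $|L|$. Fix $C\in U_L$, of genus $g$, and write $G=\pi_1(U_L,C)$. Parallel transport defines the \emph{topological monodromy}
\[
\rho: G\to \Mod(C).
\]
Dolgachev and Libgober \cite{DL} proposed to compute $G$ by means of $\rho$ and its refinements.

The image of $\rho$ is now understood. The maximal root of the adjoint bundle $\omega=K_X\otimes L$ gives an $r$-spin structure $\phi$ on $C$, and the image lies in its stabilizer $\Mod(C)[\phi]$. Equality was proved by Salter for toric surfaces outside the hyperelliptic case \cite{Sal19}, by Banerjee--Salter for complete intersections \cite{BS24}, and then by the same authors for every $X$ and all sufficiently ample $L$ \cite{BS25}. Much less is known about the kernel. It is infinite \cite{Sal24,BS25}; see \cite{CT} for the homological analogue. The group $G$ itself has been computed only in special cases, such as plane curves \cite{Lon} and certain hyperelliptic systems on Hirzebruch surfaces \cite{Sal26}. The purpose of this paper is to describe the kernel for general $X$.

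There are two visible sources of elements in $\ker\rho$. The first is local. Near a curve with an isolated singularity, $\Delta$ contains a copy of the discriminant of its versal deformation. A loop around this local discriminant can have trivial monodromy on the Milnor fiber without being trivial; this happens already for $E_6$ \cite{Waj}. For $c\ge 2$, choose a curve in $|L|$ whose only singularity has type $x^c+y^{c+1}$, and let
\[
N_c\lhd G
\]
be the normal closure of all such local loops at that curve. For $L$ sufficiently ample it does not depend on the choice.

The second source is global. A loop in $\ker\rho$ drags each cycle on $C$ around a torus in $X$, and that torus can be homologically nontrivial (compare Schnell's tube mapping \cite{Sch}). To record this, let $G$ act on $\Lambda=H_2(X,C)$ as well as on $C$. Adjunction gives an invariant homomorphism $\lambda:\Lambda\to H_1(UTC)$, where $UTC$ is the unit tangent bundle (Section~\ref{ss:lambda}). Define
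\[
\Gamma=\{(h,\gamma)\in \Mod(C)\times\Aut(\Lambda)\mid \gamma \text{ fixes the image of } H_2(X) \text{ pointwise, } \lambda\gamma=h_*\lambda\}.
\]
We obtain an \emph{enriched monodromy} $\hat\rho:G\to\Gamma$. If $\omega^\perp\le H_2(X)$ is the kernel of $c_1(\omega)$, there is an exact sequence
\begin{equation}\label{eq:Gamma}
1\to H^1(C;\omega^\perp)\to\Gamma\to\Mod(C)[\phi]\to 1.
\end{equation}
Our main result says that, apart from a central subgroup of known rank, these two sources account for the whole kernel.

\begin{maintheorem}\label{thm:A}
There are universal constants $c$ and $k$ with the following property. Let $X$ be a simply connected smooth projective surface, let $L$ be $k$-jet ample, and set $N=N_c$. Then $\hat\rho$ is surjective and induces a central extension
\[
1\to Z\to \pi_1(U_L)/N\to\Gamma\to 1,
\]
where $Z$ is a finitely generated abelian group of rank $\binom{b_2(X)}{2}$.
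\end{maintheorem}

Recall that $L$ is \emph{$k$-jet ample} if $H^0(L)\to\bigoplus L/\m_{x_i}^{k_i}L$ is onto for all distinct points $x_i$ and integers $k_i\ge1$ with $\sum k_i=k+1$. Every sufficiently high power of an ample line bundle is $k$-jet ample.

\begin{maincor}\label{cor:B}
In this setting, $(\ker\rho)/N$ is a finitely generated nilpotent group, given by a central extension
\[
1\to Z\to(\ker\rho)/N\to H^1(C;\Z)\otimes\omega^\perp\to1 .
\]
There is an isomorphism $Z\otimes\Q\cong\Sym^2(\omega^\perp\otimes\Q)$ under which the commutator of $u\otimes\eta$ and $u'\otimes\eta'$ is $\pair{u,u'}\,\eta\eta'$. In particular, $N$ has finite index in $\ker\rho$ if and only if $b_2(X)=1$.
\end{maincor}

\begin{remark}
For $X=\PP^1\times\PP^1$ this is, up to finite groups, the Heisenberg group of $H_1(C)$. The same group appears in Salter's computation for hyperelliptic curves on that surface \cite{Sal26}. That paper also raises the question of how much of $\ker\rho$ is detected, for sufficiently ample $L$, by the monodromy in $\pi_0\Diff(X,C)$ or in the fundamental group of the space of embedded surfaces. Since $\hat\rho$ factors through both, they detect all of $H^1(C;\omega^\perp)$, and their kernels are central modulo $N$.
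\end{remark}

\begin{remark}
The surjectivity of $\hat\rho$ refines the main theorem of \cite{BS25}, under a stronger ampleness hypothesis. Our proof does not use that theorem. Simple connectivity cannot be dropped \cite{Ban}.
\end{remark}

\para{Vanishing thimbles} Donaldson \cite{Don} asked which simple closed curves on $C$ are vanishing cycles. A vanishing cycle bounds a thimble in $X$, and we can characterize the two together. Write $\hat a\in H_1(UTC)$ for the tangent lift of an oriented simple closed curve $a$.

\begin{maincor}\label{cor:C}
In the setting of Theorem~\ref{thm:A}, let $a\subset C$ be an oriented nonseparating simple closed curve and let $u\in H_2(X,C)$. There is a nodal degeneration with vanishing cycle $a$ and thimble class $u$ if and only if $\lambda(u)=\hat a$.
\end{maincor}

\para{Idea of proof} To compute the image of $\rho$ one must produce enough loops. To compute the kernel one must produce enough \emph{relations}, and we obtain these from a Lefschetz theorem.

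Consider the curves in $|L|$ with a prescribed singularity at a point $p$. Their monodromy fixes the Milnor fiber $\Sigma_0$. If we also require the curves to pass through a second point $y$, the fundamental group grows by exactly $\pi_2(X,C\setminus\Sigma_0)$. Now let $y$ approach $p$. By Zariski's theorem, this larger group is carried by any neighborhood of a plane of curves that are very singular at $p$. On such a neighborhood $y$ always lies in a Milnor fiber. Modulo $N$, a motion of $y$ inside a Milnor fiber can be converted into a loop in $U_L$, namely the one that pushes a handle of $\Sigma_0$ along the same path. These conversions agree on overlaps, and they produce an equivariant homomorphism
\[
\Phi:\pi_2(X,C\setminus\Sigma_0)\to G/N.
\]
The image of $\Phi$ and the local group of $\Sigma_0$ together generate $G/N$. So an element of $\ker\hat\rho$ that is supported away from $\Sigma_0$ is central. Finally, the simple connectivity of a complex of copies of $\Sigma_0$ shows that every element of $\ker\hat\rho$ has this form.

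The centrality argument is modeled on the one of Kervaire and Steinberg for $K_2$ \cite[\S5]{Mil}, with point-pushing in the role of a column of elementary matrices. The use of neighborhoods of subvarieties goes back to Deligne and Nori; see \cite{FL,Nor}.

\para{A question} We do not compute the local kernel that defines $N$, nor the torsion of $Z$. The constants $c$ and $k$ produced by the proof are large. Theorem~\ref{thm:A} reduces the remaining problem to one group, independent of $X$ and $L$, for which a presentation is available \cite{Lon}.

\begin{question}
Can $x^c+y^{c+1}$ be replaced by the $E_6$ singularity, at the cost of enlarging the central subgroup?
\end{question}

\para{Organization} Sections~\ref{s:framings} and~\ref{s:cores} are topological. They treat the group $\Gamma$ and its action on a complex of subsurfaces. Section~\ref{s:local} sets up the local groups, Section~\ref{s:lefschetz} proves the Lefschetz theorem, and Section~\ref{s:push} constructs $\Phi$. Surjectivity and centrality are proved in Section~\ref{s:proof}, and the rank of $Z$ is computed in Section~\ref{s:center}.

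\section{Framings and the enriched monodromy}\label{s:framings}

\subsection{Framed mapping class groups}
Let $S$ be a compact oriented surface with boundary. A \emph{framing} $\psi$ is a nonvanishing vector field, up to homotopy rel boundary. Its stabilizer is $\Mod(S)[\psi]$. A framing gives a winding number $\psi(a)\in\Z$ for each oriented simple closed curve $a$, and a section $\psi_*:H_1(S)\to H_1(UTS)$. If $\partial S$ is connected, a mapping class preserves $\psi$ as soon as it preserves the winding numbers of closed curves.

Let $b$ be nonseparating with $\psi(b)=-1$. Cut $S$ along $b$, and cap with a disk the copy of $b$ that has the surface on its left. The framing extends over the resulting surface $S_b$. Pushing the disk gives a homomorphism
\[
\Push:\pi_1(UTS_b)\to\Mod(S),
\]
which sends the fiber to $T_b^{\pm1}$. A loop in $S_b$ lifts to $UTS_b$ by means of $\psi$. The resulting \emph{$\psi$-push} of $b$ preserves $\psi$.

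\begin{theorem}[Calderon--Salter {\cite[Propositions 3.10, 5.11]{CS}}]\label{thm:CS}
Suppose $S$ has genus at least $5$, and let $(a_0,a_1,b)$ be a chain of curves with winding numbers $0,0,-1$. Then $\Mod(S)[\psi]$ is generated by $T_{a_0}$, $T_{a_1}$ and the $\psi$-pushes of $b$.
\end{theorem}

We also use the \emph{change-of-coordinates principle} for framings and $r$-spin structures \cite[Proposition 2.15]{CS}, \cite[\S4]{Sal19}. The following consequences, for surfaces of large genus, will suffice.
\begin{enumerate}[label=(C\arabic*)]
\item The stabilizer acts transitively on oriented nonseparating curves of given winding number.
\item Two structures with the same boundary values, and the same Arf invariant when it is defined, agree on closed curves after applying a mapping class.
\item A framed surface of genus $h$ with connected boundary embeds, preserving winding numbers, in any surface of genus at least $h+2$.
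\item Suppose all boundary winding numbers of a framing $\psi$ are odd. Then $q_\psi([a])=\psi(a)+1\bmod 2$ is a quadratic form on $H_1(S)/H_1(\partial S)$, and every primitive class with $q_\psi=0$ is represented by a curve of winding number $-1$.
\end{enumerate}

\subsection{The homomorphism $\lambda$}\label{ss:lambda}
Let $F\to X$ be the circle bundle of $\omega^{-1}$. The Poincar\'e residue identifies $F|_C$ with $UTC$, up to a constant rotation. Since $H_0(X,C)=H_1(X,C)=0$, the Gysin sequence gives $H_2(F,UTC)\cong\Lambda$. We define $\lambda$ to be the boundary map of the pair $(F,UTC)$. Also $H_2(F)=\omega^\perp$ and $H_1(F)=\Z/r$, where $r$ is the divisibility of $c_1(\omega)$. As $\omega\cdot C=2g-2\neq0$, we get an exact sequence
\[
0\to\omega^\perp\to\Lambda\xrightarrow{\lambda}H_1(UTC)\xrightarrow{\phi}\Z/r\to0 ,
\]
whose last map is the $r$-spin structure. All of this is invariant under parallel transport, so $\hat\rho$ takes values in $\Gamma$.

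The group $\Lambda$ is an extension of the free abelian group $H_1(C)$ by the image of $H_2(X)$. Hence a mapping class lifts to $\Gamma$ exactly when it preserves $\phi$, and two lifts differ by an element of $\Hom(H_1(C),\omega^\perp)$. This proves \eqref{eq:Gamma}.

Suppose a subsurface $\Sigma\subset C$ lies in a ball in $X$, as a Milnor fiber does. A trivialization of $\omega$ on the ball induces the \emph{Hamiltonian framing} $\psi$ of $\Sigma$. Capping cycles inside the ball gives a homomorphism $H_1(\Sigma)\to\Lambda$ whose composite with $\lambda$ is $\psi_*$. We call its values \emph{local caps}. An element of $\Mod(\Sigma)[\psi]$ determines an element of $\Gamma$, which adds to $u\in\Lambda$ the local cap of the variation of $\partial u$. For a loop of curves that is topologically trivial outside the ball, this element is the enriched monodromy.

\subsection{Capped loops}
Let $\Sigma\subset C$ be a subsurface with connected boundary. Assume that $\Sigma$ and its complement $S$ have positive genus. With a basepoint on $\partial\Sigma$, put
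\[
\pi(\Sigma):=\pi_2(X,S).
\]
This is a central extension of $\pi_1(S)$ by $\pi_2(X)=H_2(X)$. Since $\pi_2(X,S)=\pi_2(F,UTS)$, an element $\xi$ has a boundary $\hat\xi\in\pi_1(UTS)$ as well as a class $[\xi]\in\Lambda$. For $\eta\in H_2(X)$, the loop $\hat\eta$ is $\pm\,\omega\cdot\eta$ times the fiber. If $\Sigma\subset\Sigma'$ and $\Sigma'$ lies in a ball, then loops in $\Sigma'\setminus\Sigma$, capped inside the ball, give elements of $\pi(\Sigma)$. We call them \emph{local loops}.

\begin{lemma}\label{lem:capped}
The map $\xi\mapsto(\hat\xi,[\xi])$ identifies $\pi(\Sigma)$ with the group of pairs $(\ell,u)\in\pi_1(UTS)\times\Lambda$ such that $\ell$ is homologous to $\lambda(u)$ in $UTC$. Consequently, the elements of $\Gamma$ that fix $\Sigma$ pointwise act on $\pi(\Sigma)$.
\end{lemma}
\begin{proof}
Both groups are extensions of $\ker(\pi_1(UTS)\to\Z/r)$ by $\pi_2(F)=\omega^\perp$. For the last statement, recall that $\Mod(S)\to\Mod(C)$ is injective.
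\end{proof}

\section{The complex of cores}\label{s:cores}

Let $\Sigma_0$ be the Milnor fiber of $x^4+y^5$, with its Hamiltonian framing $\psi_0$. It has genus $6$ and connected boundary. In this section $g$ is assumed larger than a universal constant.

\begin{definition}
A \emph{core} is an isotopy class of orientation-preserving embeddings $v:\Sigma_0\to C$, together with a homomorphism $\tilde v:H_1(\Sigma_0)\to\Lambda$ such that $\lambda\tilde v=v_*(\psi_0)_*$. The \emph{complex of cores} $\cK$ has a simplex for each finite set of cores with pairwise disjoint images.
\end{definition}

A framing-preserving embedding of $\Sigma_0$ in a Milnor fiber, with its local caps, is a core. We call it a \emph{local core}.

\subsection{Transitivity and connectivity}

\begin{lemma}\label{lem:trans}
For $n\le3$, the group $\Gamma$ acts transitively on ordered $n$-tuples of disjoint cores. If $S$ is the complement of such a tuple, its stabilizer is an extension of the stabilizer of $\phi$ in $\Mod(S)$ by $\Hom(H_1(S)/H_1(\partial S),\omega^\perp)$.
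\end{lemma}
\begin{proof}
On each core, $\phi$ is the reduction of $\psi_0$. So the complements of two tuples have the same genus, boundary values and Arf invariant. By (C2), an element of $\Mod(C)[\phi]$ matches the embeddings. Lift it to $\Gamma$. The maps $\tilde v$ then differ by homomorphisms to $\omega^\perp$. The homology of the cores is a direct summand of $H_1(C)$, so this can be corrected using \eqref{eq:Gamma}. The description of the stabilizer follows in the same way.
\end{proof}

\begin{lemma}\label{lem:sc}
The complex $\cK$ is connected and simply connected.
\end{lemma}
\begin{proof}
Remove a disk from $C$ to get $C'$, and let $\cK'$ be the complex of cores in $C'$. For a subsurface $S\subset C'$ containing $\partial C'$, let $\mathcal S(S)$ be the complex of disjoint one-holed genus $8$ subsurfaces of $S$, tethered to $\partial C'$. By a theorem of Putman \cite{Put23}, it is $(g(S)-17)/9$-connected. By (C3), every vertex of $\mathcal S(C')$ contains a core. Choosing one in each defines a simplicial map $\mathcal S(C')\to\cK'$. Every vertex of $\cK'$ is adjacent to its image, so $\cK'$ is connected.

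Let $v_1,\dots,v_n$ be an edge loop in $\cK'$, realized so that consecutive cores are disjoint. Choose a vertex $Y_i$ of $\mathcal S(C'\setminus(v_i\cup v_{i+1}))$, and join $Y_{i-1}$ to $Y_i$ in $\mathcal S(C'\setminus v_i)$. The image of this path lies in the link of $v_i$. So the given loop is homotopic to the image of a loop in $\mathcal S(C')$, and hence is contractible.

Every simplex of $\cK$ lifts to $\cK'$, and two lifts of a vertex differ by the disk-pushing group $\pi_1(UTC)$. Thus $\cK$ is connected, and there is a surjection $\pi_1(UTC)\to\pi_1(\cK)$ that kills each element fixing a vertex of $\cK'$. The group $\pi_1(UTC)$ is generated by pushes along simple loops and the boundary twist. Each of these fixes a vertex.
\end{proof}

\subsection{Generating stabilizers}

\begin{proposition}\label{prop:gen}
Let $\Sigma_1\subset\Sigma_2\subset C$ be nested Milnor fibers with connected boundary, with $\Sigma_1$ of genus at least $30$. Fix one or two disjoint local cores in $\Sigma_1$. Let $\Gamma_1\le\Gamma$ fix $\Sigma_1$ pointwise and fix its local caps. Suppose that the $\Gamma_1$-translates of the local loops in $\Sigma_2\setminus\Sigma_1$ generate $\pi(\Sigma_1)$.

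Then the stabilizer of the cores in $\Gamma$ is generated by $\Gamma_1$ and their stabilizer in $\Mod(\Sigma_2)[\psi]$.
\end{proposition}
\begin{proof}
Let $\Gamma'$ be the group so generated, let $S$ be the complement of the cores, and let $\Gamma''$ be the image of $\Gamma'$ in $\Mod(S)$. Choose a chain $(a_0,a_1,b)$ in $\Sigma_1\cap S$ with winding numbers $0,0,-1$. Let $\tilde b\in\Lambda$ be the local cap of $b$.

Write $\xi\in\pi(\Sigma_1)$ as a word in translates of local loops. The corresponding word in conjugates of local pushes of $b$ is an element $(h_\xi,\gamma_\xi)\in\Gamma'$. With a universal sign, it satisfies
\begin{equation}\label{eq:push}
h_\xi=\Push(\hat\xi),\qquad \gamma_\xi(u)\equiv u\pm\pair{\partial u,b}\,[\xi]\pmod{\Z\tilde b}.
\end{equation}
Indeed, both formulas hold for local loops, and both are preserved by products and by conjugation by $\Gamma_1$.

\emph{A framed subgroup.} Choose a cap for each element of a free basis of $\pi_1(C\setminus\Sigma_1)$. The lifts $\hat\xi$ determine a framing of $C\setminus\Sigma_1$. Glue it to the Hamiltonian framing of $\Sigma_1\cap S$. This gives a framing $\psi'$ of $S$ that reduces to $\phi$. By \eqref{eq:push}, $\Gamma''$ contains all $\psi'$-pushes of $b$. By Theorem~\ref{thm:CS}, it contains $\Mod(S)[\psi']$.

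If there are two cores, a mapping class that preserves winding numbers of closed curves may still change the winding number of an arc joining the two boundary components. Consider the twists about the boundary of the first core, and about the boundary of a genus $7$ subsurface of $\Sigma_1$ containing only the first core. They lie in $\Gamma''$ and change this number by $\pm11$ and $\pm13$. So in either case, $\Gamma''$ contains every mapping class that preserves $\psi'$ on closed curves. From now on we compare framings only on closed curves.

\emph{The $r$-spin subgroup.} Take $\xi=\eta\in H_2(X)$ with $\omega\cdot\eta=r$ in \eqref{eq:push}. This shows $T_b^r\in\Gamma''$. Let $\psi''$ be in the $\Gamma''$-orbit of $\psi'$. By (C1) and (C4), the orbit also contains $\psi''+nr\pair{\cdot,y}$ for every $n\in\Z$ and every primitive $y$ with $q_{\psi''}(y)=0$. Such classes $y$ generate $H_1(S)/H_1(\partial S)$, and the move leaves the quadratic form unchanged when $nr$ is even.

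Now let $h\in\Mod(S)$ preserve $\phi$. Then $h\psi'=\psi'+r\pair{\cdot,x}$ for some $x$. If $rx$ is divisible by $2$, moves with $nr$ even take $\psi'$ to $h\psi'$. Otherwise $r$ is odd and $x\not\equiv0\pmod 2$. Since $\psi'$ and $h\psi'$ have the same Arf invariant, $q_{\psi'}(x)=0$. One move with $n=1$ and $y\equiv x\pmod2$ reduces us to the previous case. Hence $h\in\Gamma''$.

\emph{The abelian part.} For $\eta\in\omega^\perp$ we have $h_\eta=1$. So $\gamma_\eta-1$ takes values in $\omega^\perp$, and by \eqref{eq:push} it equals $\pm\pair{\cdot,b}\eta$. The $\Gamma''$-orbit of $[b]$ generates $H_1(S)/H_1(\partial S)$. So the conjugates of the $\gamma_\eta$ generate $\Hom(H_1(S)/H_1(\partial S),\omega^\perp)$. We conclude by Lemma~\ref{lem:trans}.
\end{proof}

\section{Local groups}\label{s:local}

Write $V=H^0(X,L)$, and let $C_f$ be the curve defined by $f\in V$. Fix $p\in X$, coordinates at $p$, and a local trivialization of $L$. Let $\m$ be the ideal of $p$, and let $V(n)$ be the space of sections vanishing to order at least $n$ at $p$.

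We will often use \emph{Zariski's theorem}. For a hypersurface in projective space, a line transverse to a Whitney stratification induces a surjection on fundamental groups of complements, and a transverse plane induces an isomorphism \cite{Che}. Such lines and planes are called \emph{generic}.

\subsection{Constants}
Put $a_0=4$, $d_i=a_i^2$, and $a_{i+1}=(d_i+2)^2$. Call a curve \emph{bounded} if it is reduced and has total Milnor number at most $\mu$. We choose $\mu\ge a_3^2$ so that the following holds for all sufficiently jet ample $L$.
\begin{quote}
In any linear subspace of $|L|$ defined by conditions on the $d_3$-jet at $p$, and possibly by vanishing at one other point, the unbounded curves have codimension at least $3$.
\end{quote}
This is possible because each further singular point imposes a condition, and the codimension of the germs with Milnor number greater than $n$ tends to infinity with $n$.

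Set $c=\mu+2$. Every construction below prescribes jets of order bounded in terms of $c$, at a number of points bounded in terms of $c$. We take $k$ large enough for all of them. Then $g$ is large, since $C$ contains the Milnor fiber of $x^c+y^{c+1}$.

\subsection{Standard neighborhoods}
Let $z$ be a bounded curve, or a curve whose only singularity is $x^c+y^{c+1}$. By jet ampleness, $|L|$ maps submersively near $z$ to the product of the versal deformation spaces of the singular points $q$ of $z$. Choose Milnor balls around these points, and then a small ball $\cO_z\subset|L|$ around $z$. Then
\begin{equation}\label{eq:product}
\pi_1(\cO_z\setminus\Delta)=\prod_q W(z,q),
\end{equation}
where $W(z,q)$ is the fundamental group of the local discriminant complement. The factor $W(z,q)$ acts on the Milnor fiber $\Sigma(z,q)$ and acts trivially elsewhere.

If $z'\in\cO_z$, with smaller balls, then $W(z',p)$ maps to $W(z,p)$. This map is compatible with the inclusion $\Sigma(z',p)\subset\Sigma(z,p)$.

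\begin{theorem}[Portilla Cuadrado--Salter {\cite[Theorem A]{PS}}]\label{thm:PS}
If $\Sigma(z,q)$ has genus at least $5$ and the singularity is not of type $A$ or $D$, then the image of $W(z,q)$ in $\Mod(\Sigma(z,q))$ is the stabilizer of the Hamiltonian framing.
\end{theorem}

Let $z_*$ be a curve whose only singularity is $x^c+y^{c+1}$. By definition, $N$ is the normal closure in $G$ of the kernel of $W(z_*,q)\to\Mod(\Sigma(z_*,q))$. Such curves form a connected family, along which the local groups are locally constant. So $N$ is independent of $z_*$, and we may put the singularity at $p$. By Section~\ref{ss:lambda}, $N\le\ker\hat\rho$. Write $\bar G=G/N$.

\begin{lemma}\label{lem:N}
If $z$ is bounded and singular at $p$, then the kernel of $W(z,p)\to\Mod(\Sigma(z,p))$ maps into $N$.
\end{lemma}
\begin{proof}
Consider the affine space of sections with the same $(\mu+1)$-jet at $p$ as $z$. By finite determinacy, they all have the same singularity at $p$. Those with no other singular point form a connected dense subset, along which the local group at $p$ is locally constant. This subset has points near $z$. It also has points in $\cO_{z_*}$, since $z_*\in V(\mu+2)$. So $W(z,p)$ is conjugate into $W(z_*,p)$, compatibly with an inclusion of Milnor fibers.
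\end{proof}

Thus, when Theorem~\ref{thm:PS} applies, the image of $W(z,p)$ in $\bar G$ is a quotient of $\Mod(\Sigma(z,p))[\psi]$. In particular, each framed mapping class of the Milnor fiber determines an element of $\bar G$.

\subsection{Equisingular families}\label{ss:equi}
Let $j=\alpha x^{a}+\beta y^{a+1}$, where $\alpha\beta\ne0$ and $a=a_i$ for some $i\le3$. Put $d=d_i$. Let $\A\subset|L|$ be the affine space of sections congruent to $j$ modulo $\m^{d+1}$. Its closure $\bar\A$ is a projective space, with hyperplane at infinity $\PP V(d+1)$. Let $\A^\circ\subset\A$ consist of the curves that are smooth away from $p$. It is the complement of a hypersurface in $\bar\A$.

The polynomial $j$ is weighted homogeneous, and $f-j$ has higher weight for $f\in\A$. For a polynomial $\theta$ of lower weight, let $\theta_t$ be its weighted rescaling by $t>0$, extended to a global section. On the weighted ball of radius $t$, a rescaling of $f+\theta_t$ converges to $j+\theta$ as $t\to0$. The convergence is uniform for $f$ in compact subsets of $\A^\circ$.

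Taking $\theta=1$ gives a smoothing $f\mapsto\tilde f\in U_L$, and hence a homomorphism
\[
\iota:\pi_1(\A^\circ)\to G .
\]
Its image $G_j$ fixes the Milnor fiber $\Sigma_j$ pointwise and fixes its local caps. Letting $\theta$ vary in loops shows that $G_j$ commutes with the local group at $p$.

\begin{lemma}\label{lem:tower}
There are polynomials $j_3,j_2,j_1,j_0$ as above, with $a=a_3,a_2,a_1,a_0$, and curves $z_i\in\A_{j_i}^\circ$, with the following properties. Each of $z_2,z_1,z_0,C$ is as close as we like to the preceding curve in the list $z_3,z_2,z_1,z_0,C$. Writing $\Sigma_i=\Sigma(z_i,p)$, and writing $W_i$ and $G_i$ for the images of $W(z_i,p)$ and $G_{j_i}$ in $\bar G$, we have
\[
\Sigma_0\subset\dots\subset\Sigma_3,\qquad W_0\le\dots\le W_3,\qquad G_0\ge\dots\ge G_3,\qquad [W_i,G_i]=1 .
\]
Moreover $W_i\cong\Mod(\Sigma_i)[\psi]$.
\end{lemma}
\begin{proof}
Choose $j_3$ and $z_3$ arbitrarily. Given $j_{i+1}$, take $\theta=\alpha x^{a_i}+\beta y^{a_i+1}$ with general coefficients, so that the curve $j_{i+1}+\theta=0$ is singular only at the origin. For small $t$, put $j_i=\theta_t$. The map $f\mapsto f+\theta_t$ sends $z_{i+1}$, and finitely many loops generating $\pi_1(\A^\circ_{j_{i+1}})$, into $\A^\circ_{j_i}$. Let $z_i$ be the image of $z_{i+1}$, and finally let $C=\tilde z_0$. The last assertion follows from Theorem~\ref{thm:PS}, Lemma~\ref{lem:N}, and the injectivity of $\Mod(\Sigma_i)\to\Mod(C)$.
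\end{proof}

\section{A Lefschetz theorem for pointed curves}\label{s:lefschetz}

Fix $j$ as in Section~\ref{ss:equi}, with $i\le 2$, and let
\[
E=\{(f,y)\in\A^\circ\times(X\setminus p)\mid f(y)=0\}.
\]
The fiber $E_y$ over $y$ is the complement of a hypersurface $D_y$ in the hyperplane $\bar\A_y\subset\bar\A$ of curves through $y$.

Let $\cF$ be the homotopy fiber of $E\to X$ over $p$. The map $E\to\A^\circ$ is a fiber bundle with fiber $C_f\setminus p\simeq C_{\tilde f}\setminus\Sigma_j$. So $\cF\to\A^\circ$ is a fibration whose fiber is connected and has fundamental group $\pi(\Sigma_j)$. Choose a point $*(f)$ very close to $p$ on the unique branch of $C_f$, in a direction fixed by $j$. Together with the radial path to $p$, it gives a section. Therefore
\begin{equation}\label{eq:semi}
\pi_1(\cF)=\pi(\Sigma_j)\rtimes\pi_1(\A^\circ).
\end{equation}
The action here is the monodromy action, so it is the one given by $\hat\rho\circ\iota$ and Lemma~\ref{lem:capped}.

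For a Fubini--Study tube $T$ around a linear subspace of $|L|$, and a ball $B$ around $p$, put $E(T,B)=E\cap(T\times B)$. Radial paths give a map $E(T,B)\to\cF$.

\begin{proposition}\label{prop:lef}
Let $\Pi\subset\PP V(d+2)$ be a line or a plane, let $T$ be any tube around $\Pi$, and let $B$ be sufficiently small. Then $E(T,B)$ is connected, and $\pi_1(E(T,B))\to\pi_1(\cF)$ is surjective. It is an isomorphism if $\Pi$ is a plane.
\end{proposition}

The map $E\to X\setminus p$ need not be a fibration. The next two lemmas show that it behaves like one on fundamental groups.

\begin{lemma}\label{lem:sub}
Let $Y\to M$ be a surjective submersion of connected manifolds, with connected fibers. Suppose that, near each point of $M$, there is a trivial family of connected subspaces $Y_y'\subset Y_y$ with $\pi_1(Y'_y)\cong\pi_1(Y_y)$ for all $y$. Then the inclusion of a fiber in the homotopy fiber is an isomorphism on $\pi_1$.
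\end{lemma}
\begin{proof}
Let $O$ be a ball over which $Y'$ is defined, and choose a section of $Y'$ over $O$. Consider homotopy classes of paths inside the fibers of $Y_O$ that start on this section. A path or homotopy in one fiber deforms into all nearby fibers. Since the groups $\pi_1(Y_y)$ are all identified with $\pi_1(Y')$, these classes form a covering space of $Y_O$. It submerses onto $O$ with simply connected fibers, so it is simply connected. Thus $\pi_1(Y_y)\cong\pi_1(Y_O)$ for every $y\in O$.

The space $Y$ is the homotopy colimit of the $Y_O$ over the poset of such balls, and $M$ is the realization of this poset \cite{DI}. Replacing each $Y_O$ by its $1$-type changes $Y$ by a $2$-connected map. The resulting diagram consists of equivalences, so its homotopy colimit is a quasifibration over $M$ \cite[\S1]{Qui}. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:planes}
Let $y_0\neq p$, and let $\Pi_0$ be a sufficiently general plane in $\bar\A_{y_0}$. Extend it to a smooth family of planes $\Pi_y\subset\bar\A_y$. For $y$ near $y_0$, the planes $\Pi_y$ are generic for $D_y$, and the spaces $\Pi_y\setminus D_y$ form a trivial family.
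\end{lemma}
\begin{proof}
By the choice of $\mu$, every $f\in\Pi_0$ is bounded. We claim that the family of pairs $(\bar\A_y,D_y)$ is analytically trivial near $(f,y_0)$.

Take the product of the following versal deformation spaces of germs of $f$. At each singular point other than $p$ and $y_0$, take the usual one. At $y_0$, take the one for germs with a marked point. At $p$, deform within $\C j+\m^{d+1}$, up to contact equivalences congruent to the identity modulo $\m^{d+1}$; see \cite{Dam} for versality in this setting. Near $(f,y_0)$, the union of the $D_y$ is the preimage of a fixed hypersurface under a classifying map to this product. By jet ampleness, the classifying map is a submersion on each $\bar\A_y$. This proves the claim.

The canonical Whitney stratifications of the $D_y$ are therefore locally trivial in $y$ along $\Pi_0$. Transversality is an open condition, and Thom's isotopy lemma gives the triviality of the complements.
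\end{proof}

\begin{lemma}\label{lem:tube}
Let $Q$ be a Hermitian form with at least three positive eigenvalues, let $\Omega=\{Q>0\}\subset\PP^n$, and let $D\subset\PP^n$ be a hypersurface. Then $\pi_1(\Omega\setminus D)\cong\pi_1(\PP^n\setminus D)$.
\end{lemma}
\begin{proof}
The set $\Omega$ contains a generic plane. By Zariski's theorem, it suffices to show that a generic line $\ell$ in this plane gives a surjection $\pi_1(\ell\setminus D)\to\pi_1(\Omega\setminus D)$.

The lines in $\Omega$ through a given point form a nonempty connected family. Hence the generic lines in $\Omega$ form a connected manifold. Let $I$ be the space of pairs consisting of such a line $\ell'$ and a point of $\ell'\setminus D$. It is a fiber bundle over this manifold, so the image of $\pi_1(\ell\setminus D)$ is normal in $\pi_1(I)$. Also $I\to\Omega\setminus D$ is a surjective submersion with connected fibers, so it is surjective on $\pi_1$.

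Thus the image of $\pi_1(\ell\setminus D)$ in $\pi_1(\Omega\setminus D)$ is normal. It contains every meridian of $D\cap\Omega$, since each is conjugate to a loop in some generic line. As $\Omega$ is simply connected, the image is everything.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lef}]
By Lemmas~\ref{lem:sub} and~\ref{lem:planes} and Zariski's theorem, $\pi_1(E_y)$ is the fundamental group of the homotopy fiber of $E\to X\setminus p$. The inclusion $X\setminus p\to X$ is $3$-connected. Hence $\pi_1(E_y)\cong\pi_1(\cF)$.

For $y$ near $p$, one of two fixed sections $s\in V(d+1)$ satisfies $|s(y)|\ge \mathrm{const}\cdot|y|^{d+1}$. The linear map $f\mapsto f-\frac{f(y)}{s(y)}s$ sends $\Pi$ into $\bar\A_y$ and moves it by $O(|y|)$. So for $B$ small and $y\in B\setminus p$, the set $T\cap\bar\A_y$ contains a linear space of the same dimension as $\Pi$. It is the positive locus of a Hermitian form, and in particular $T\cap E_y$ is connected. By Zariski's theorem, $\pi_1(T\cap E_y)\to\pi_1(E_y)$ is surjective. This proves the first assertions.

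If $\Pi$ is a plane, this map is an isomorphism by Lemma~\ref{lem:tube}. Choosing $\Pi_0\subset T$ in Lemma~\ref{lem:planes} shows that Lemma~\ref{lem:sub} applies to $E(T,B)\to B\setminus p$. Its base is $2$-connected, so $\pi_1(T\cap E_y)\cong\pi_1(E(T,B))$.
\end{proof}

\section{Lifting the point-pushing map}\label{s:push}

Keep $j$ as in the last section. Let $z\in \PP V((d+2)^2)$ be a bounded curve whose only singular point is $p$. Take a basepoint in $\cO_z\cap\A^\circ$, so that $\Sigma_j\subset\Sigma(z,p)$. This set of basepoints is connected, so the statements below do not depend on the choice.

Fix a nonseparating curve $b\subset\Sigma_j$ of winding number $-1$, and an arc in $\Sigma_j$ from the capped side of $b$ to the basepoint on $\partial\Sigma_j$. This allows us to push $b$ along loops in the complement of $\Sigma_j$.

\begin{proposition}\label{prop:key}
\leavevmode
\begin{enumerate}
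\item $G$ is generated by $G_j$ and the image of $W(z,p)$.
\item $\pi(\Sigma_j)$ is generated by the $G_j$-translates of the local loops in $\Sigma(z,p)\setminus\Sigma_j$.
\item There is a homomorphism $\Phi:\pi(\Sigma_j)\to\bar G$ with $\Phi(h\xi)=h\Phi(\xi)h^{-1}$ for all $h\in G_j$. It sends each local loop in $\Sigma(z,p)\setminus\Sigma_j$ to the element of $\bar G$ determined by the corresponding $\psi$-push of $b$.
\end{enumerate}
\end{proposition}

Each part is proved by gluing along a compact linear space $\Pi$ of bounded curves. For every $z'\in\Pi$ we define a covering space, or a section of one, near $z'$ (or near $(z',p)$). We identify it with the corresponding objects at all nearby points of $\Pi$, in a transitive way. After shrinking a finite subcover, such data glue over a neighborhood of $\Pi$ (or of $\Pi\times\{p\}$).

For $z'\in\Pi$, let $B_{z'}$ be the Milnor ball at $p$, and put $E_{z'}=E\cap(\cO_{z'}\times B_{z'})$. This is a fiber bundle over the connected space $\cO_{z'}\cap\A^\circ$, with section $*$. Its fiber is the connected surface
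\[
Y_{z'}(f)=(C_f\cap B_{z'})\setminus p\;\simeq\;\Sigma(z',p)\setminus\Sigma_j .
\]

\begin{proof}[Proof of (1)]
Let $J$ be the subgroup generated, and consider the corresponding covering of $U_L$. Since $G_j\le J$, it has a section over the smoothing of $\A^\circ$. Let $\Pi$ join $z$ to a general point of $\A$. Its members are bounded, and all except $z$ lie in $\A$.

We claim that $\pi_1(\cO_{z'}\setminus\Delta)$, transported through $\A^\circ$, lies in $J$ for each $z'\in\Pi$. For $z'=z$ this holds by definition. Otherwise use \eqref{eq:product}. The factor at $p$ is the local group of $j$, which lies in the image of $W(z,p)$. By versality, the other factors come from loops in $\A^\circ$.

So the section extends uniquely over each $\cO_{z'}\setminus\Delta$, and these extensions glue over a neighborhood of $\Pi$. That neighborhood contains a generic line. By Zariski's theorem, $J=G$.
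\end{proof}

\begin{proof}[Proof of (2)]
Let $R$ be the subgroup generated. By \eqref{eq:semi}, the subgroup $R\rtimes\pi_1(\A^\circ)$ defines a covering of $\cF$, which has a section over $*$. Let $\Pi$ be a general line through $z$ in $\PP V(d+2)$. Its members are bounded. By finite determinacy, all members other than $z$ have the same ordinary $(d+2)$-fold point at $p$.

Call $z'\in\Pi$ \emph{good} if the section extends over $E_{z'}$. Equivalently, the loops in $Y_{z'}(f)$ lie in $R$ after transport through $\A^\circ$. The point $z$ is good by definition. If $z''$ is near $z'$, then $Y_{z''}(f)\subset Y_{z'}(f)$. So goodness is an open condition. When $z'\neq z$ this inclusion is a homotopy equivalence, so goodness is locally constant on $\Pi\setminus z$. Hence every point is good.

The extensions glue to a section over some $E(T,B)$. By Proposition~\ref{prop:lef}, the covering is trivial, and so $R=\pi(\Sigma_j)$.
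\end{proof}

\begin{proof}[Proof of (3)]
Let $\Pi$ be a general plane through $z$ in $\PP V(d+2)$. Each $z'\in\Pi$ is bounded. Its singularity at $p$ has multiplicity greater than $3$, and its Milnor fiber contains $\Sigma_j$. So Theorem~\ref{thm:PS} and Lemma~\ref{lem:N} apply. For $f\in\cO_{z'}\cap\A^\circ$, pushing $b$ therefore gives a homomorphism
\[
\Phi_{z'}:\pi_1(Y_{z'}(f),*)\to\Mod(\Sigma(z',p))[\psi]\to\pi_1(U_L,\tilde f)/N .
\]

Let $h$ be a loop in $\cO_{z'}\cap\A^\circ$. By \eqref{eq:product}, $\iota(h)$ normalizes $W(z',p)$ and acts on it through its component in that factor. The monodromy of this component fixes $\Sigma_j$ pointwise, so it conjugates the push along $\ell$ to the push along $h\ell$. Hence
\[
\iota(h)\,\Phi_{z'}(\ell)\,\iota(h)^{-1}=\Phi_{z'}(h\ell).
\]
Thus $\Phi_{z'}$ and $\iota$ together define a homomorphism on the semidirect product $\pi_1(E_{z'})$. Equivalently, they define a principal $\bar G$-covering of $E_{z'}$. Over the section $*$, this covering is identified with the pullback of the $\bar G$-covering of $U_L$ by $f\mapsto\tilde f$.

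If $z''$ is near $z'$, then $\Phi_{z''}$ is the restriction of $\Phi_{z'}$, because pushes are compatible with inclusions of Milnor fibers. So there is a unique isomorphism of the two coverings over $E_{z''}$ that is the identity over $*$. Uniqueness makes these isomorphisms transitive. We obtain a principal $\bar G$-covering of some $E(T,B)$. By Proposition~\ref{prop:lef} and \eqref{eq:semi}, its monodromy is a homomorphism
\[
\pi(\Sigma_j)\rtimes\pi_1(\A^\circ)\to\bar G .
\]

This homomorphism agrees with $\iota$ on loops in $T\cap\A^\circ$. By Zariski's theorem, these loops generate $\pi_1(\A^\circ)$. Let $\Phi$ be its restriction to $\pi(\Sigma_j)$, which is then equivariant. For $f$ close enough to $z$, every loop in $Y_z(f)$ can be moved into $B$, so $\Phi$ agrees with $\Phi_z$ on local loops.
\end{proof}

\section{Proof of Theorem A: surjectivity and centrality}\label{s:proof}

Take the tower of Lemma~\ref{lem:tower}, and let $Z=\ker(\bar G\to\Gamma)$. Let $\Phi:\pi(\Sigma_0)\to\bar G$ be given by Proposition~\ref{prop:key}(3) for $j_0$ and $z_3$. The inclusion of $\Sigma_0$ is a local core $v$. Choose two more local cores $v',v''$ in $\Sigma_1$, with all three disjoint. By change of coordinates, $W_1=\Mod(\Sigma_1)[\psi]$ realizes every permutation of these three cores. Let $\tau\in W_1$ exchange $v$ and $v'$.

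Define $P\le\bar G$ to be the subgroup of elements $h$ such that
\begin{enumerate}[label=(\roman*)]
\item $\hat\rho(h)$ fixes $v$,
\item $h$ commutes with $W_0$, and
\item $h\Phi(\xi)h^{-1}=\Phi(\hat\rho(h)\xi)$ for all $\xi\in\pi(\Sigma_0)$.
\end{enumerate}
Then $G_0\le P$. Put $P'=\tau P\tau^{-1}$.

\para{Step 1: $Z\cap P$ is central}
Let $J$ be generated by $W_0$ and the image of $\Phi$. It contains the $\psi$-pushes of $b$ along loops in $\Sigma_0$ and along loops in $\Sigma_3\setminus\Sigma_0$. It also contains the twists about a chain $(a_0,a_1)$ in $\Sigma_0$ as in Theorem~\ref{thm:CS}. By that theorem, $W_3\le J$.

The group $G_0$ normalizes $J$, and $\bar G=\pair{W_3,G_0}$ by Proposition~\ref{prop:key}(1). So $J$ is normal. It contains a meridian of the irreducible hypersurface $\Delta$, and hence $J=\bar G$. By (ii) and (iii), every element of $Z\cap P$ commutes with $J$.

\para{Step 2: $P$ and $P\cap P'$ surject onto the stabilizers}
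We first show that $\Stab_{W_2}(v)\le P$. Let $h\in W_2$ fix $v$. Since $W_3\cong\Mod(\Sigma_3)[\psi]$, condition (ii) holds, and (iii) holds for every local loop $\ell$ in $\Sigma_3\setminus\Sigma_0$. If $e\in G_2\le G_0$, then $e$ commutes with $h$, so
\[
h\Phi(e\ell)h^{-1}=e\,h\Phi(\ell)h^{-1}e^{-1}=\Phi(eh\ell)=\Phi(he\ell).
\]
The group $\pi(\Sigma_0)$ is generated by the local loops in $\Sigma_2\setminus\Sigma_0$ and the image of $\pi(\Sigma_2)$. By Proposition~\ref{prop:key}(2) for $j_2$ and $z_3$, it is therefore generated by the elements $e\ell$. So (iii) holds.

Conjugating by $\tau$ gives $\Stab_{W_2}(v')\le P'$. Also $G_1\le P\cap P'$, since $G_1\le G_0$ commutes with $\tau$. By Proposition~\ref{prop:key}(2) for $j_1$ and $z_2$, the group $\Gamma_1=\hat\rho(G_1)$ satisfies the hypothesis of Proposition~\ref{prop:gen}. We conclude that
\begin{equation}\label{eq:stab}
\hat\rho(P)=\Stab_\Gamma(v),\qquad\hat\rho(P\cap P')=\Stab_\Gamma(v)\cap\Stab_\Gamma(v').
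\end{equation}

\para{Step 3: $P$ and $\tau$ generate $\bar G$}
Choose a chain as in Theorem~\ref{thm:CS} inside $\Sigma_2$, disjoint from $v$ and $v'$. The fundamental group of the cut surface is generated by loops that avoid $v$ and loops that avoid $v'$. So $\Stab_{W_2}(v)$ and $\Stab_{W_2}(v')$ generate $W_2$. Hence $\pair{P,\tau}$ contains $W_2$ and $G_1$. These generate $\bar G$, by Proposition~\ref{prop:key}(1).

\para{Step 4: A covering of $\cK$}
Form the graph with vertex set $\bar G/P$ and edges $\{hP,h\tau P\}$ for $h\in\bar G$. It is connected by Step 3. The rule $hP\mapsto\hat\rho(h)v$ maps it to the $1$-skeleton of $\cK$. We claim that this map is a covering.

By Step 2, $\tau^2\in P$. So the neighbors of the vertex $P$ are parametrized by $P/(P\cap P')$. By \eqref{eq:stab} and Lemma~\ref{lem:trans}, they map onto the neighbors of $v$. Suppose $h\in P$ fixes $v'$. By \eqref{eq:stab}, $h\in(P\cap P')(Z\cap P)$. By Step 1, $Z\cap P=\tau(Z\cap P)\tau^{-1}\le P'$. Hence $h\in P\cap P'$, and the map on neighbors is injective. The claim follows by homogeneity.

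As $\cK$ is connected, $\bar G$ acts transitively on its vertices. Together with \eqref{eq:stab}, this shows that $\hat\rho$ is surjective.

For $h\in W_1$, the vertex $hP$ depends only on $hv$, by Step 2. Since $W_1$ realizes all permutations of $v,v',v''$, the triangle they span lifts to a closed triangle. By Lemma~\ref{lem:trans}, every triangle of $\cK$ is a translate of this one. So the covering extends over the $2$-skeleton of $\cK$. By Lemma~\ref{lem:sc} it is an isomorphism. The group $Z$ acts trivially on $\cK$, so it fixes the vertex $P$. Thus $Z\le P$, and $Z$ is central by Step 1.

Finally, $\bar G$ is finitely generated, and $\Gamma$ is finitely presented by \eqref{eq:Gamma}. So $Z$ is the normal closure of a finite set. Being central, it is finitely generated. \qed

\begin{proof}[Proof of Corollary~\ref{cor:C}]
A vanishing cycle has winding number zero for the Hamiltonian framing near the node, and its thimble is the local cap. This gives necessity. Conversely, $\lambda(u)=\hat a$ implies $\phi(\hat a)=0$. By (C1) and \eqref{eq:Gamma}, $\Gamma$ acts transitively on pairs $(a,u)$ with this property. Now use the surjectivity of $\hat\rho$.
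\end{proof}

\section{Proof of Theorem A: the rank of the center}\label{s:center}

In this section homology has rational coefficients. Write $H=H_1(C)$, $O=\omega^\perp\otimes\Q$ and $A=H\otimes O$. The group $H_1(G;\Z)$ is finite cyclic. So the five-term exact sequence of the central extension gives
\begin{equation}\label{eq:five}
Z\otimes\Q\cong\operatorname{coker}\big(H_2(\bar G)\to H_2(\Gamma)\big).
\end{equation}

We use the following published results, all valid for $g$, $c$ and $k$ large.
\begin{enumerate}[label=(\alph*)]
\item $H_2(\Mod(C)[\phi])\cong\Q$, detected by the signature of surface bundles \cite{RW12}.
\item A framed mapping class group of large genus has $H_1=H_2=0$ \cite{RW14}.
\item A finite-index subgroup of the Torelli group that contains all separating twists has $H_1\cong\bigwedge^3H/H$ \cite{Put18}.
\item In low degrees, the cohomology of the space of smooth sections of $L$ is the free graded-commutative algebra on $H^{*-1}(X)$ \cite{Aum}.
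\end{enumerate}
The generators in (d) have degrees $1$, $3$ and $5$. The space in (d) is a $\C^*$-bundle over $U_L$ with torsion Euler class. Hence $H_2(U_L)=0$, and so $H_2(G)=0$.

\begin{lemma}\label{lem:H2}
There is an exact sequence $0\to\Sym^2O\to H_2(\Gamma)\to H_2(\Mod(C)[\phi])\to0$, in which $\Sym^2O$ is the image of $\bigwedge^2A$.
\end{lemma}
\begin{proof}
A splitting $\Lambda\otimes\Q\cong H\oplus O$ embeds $\Gamma$ in $\Mod(C)[\phi]\ltimes A$. This embedding is a rational homology equivalence. The Hochschild--Serre spectral sequence of the semidirect product degenerates, since scaling $A$ acts on different rows with different weights.

The image of $\Mod(C)[\phi]$ has finite index in $\mathrm{Sp}_{2g}(\Z)$, so the coinvariants of $\bigwedge^2A$ are $\Sym^2O$. It remains to see that $H_1(\Mod(C)[\phi];H)=0$. Separating twists preserve $\phi$, so (c) applies to the intersection of $\Mod(C)[\phi]$ with the Torelli group. The module $(\bigwedge^3H/H)\otimes H$ has no coinvariants. The first homology of a finite-index subgroup of $\mathrm{Sp}_{2g}(\Z)$ with coefficients in $H$ vanishes \cite{Rag}. The five-term sequence gives the claim.
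\end{proof}

\begin{lemma}\label{lem:sig}
The map $H_2(\bar G)\to H_2(\Mod(C)[\phi])$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $W_*=W(z_*,p)$, and let $K_*$ be the kernel of its action on the Milnor fiber $\Sigma_*$. Since $H_2(G)=0$, the group $H_2(\bar G)$ embeds in $(N/[G,N])\otimes\Q$. This is a quotient of $(K_*/[W_*,K_*])\otimes\Q$. By (b) and Theorem~\ref{thm:PS}, the latter embeds in $H_1(W_*)=\Q$. So $\dim H_2(\bar G)\le1$. By (a), it suffices to find a surface bundle over a closed surface, with nonzero signature, whose monodromy lifts to $\bar G$.

Consider a Lefschetz fibration over a closed surface, with $\delta$ nodes and signature $\sigma$. The square of the first Chern class of its relative dualizing bundle is $3\sigma+2\delta$. For a generic pencil in $|L|$, this equals $e=\omega^2+2\,\omega\cdot L$. It is positive, since $\omega$ is ample. Let $\delta$ now denote the number of nodes of this pencil.

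By (b), some power $s^n$ of a meridian $s$, with $n>0$, is a product of commutators in the image $\Mod(\Sigma_*)[\psi]$ of $W_*$ in $\bar G$. This relation defines a Lefschetz fibration with $n$ nodes. It is a product outside $\Sigma_*$. On the part with fiber $\Sigma_*$, the framing trivializes the relative dualizing bundle, also across the nodes. So the Chern class is pulled back from the complement of $\Sigma_*$, relative to its boundary, and has square zero. The signature is therefore $-2n/3$.

Take $n$ copies of the pencil and $\delta$ oppositely oriented copies of the second fibration. Remove neighborhoods of the singular fibers and glue in pairs; this is the subtraction of Lefschetz fibrations of \cite{EKKOS}. All meridians are conjugate in $G$, so the gluing can be chosen to make the monodromy lift to $\bar G$. By Novikov additivity, the signature of the resulting bundle is
\[
\frac{n(e-2\delta)}{3}+\frac{2n\delta}{3}=\frac{ne}{3}\neq0.\qedhere
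\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:B}]
By \eqref{eq:five} and Lemmas~\ref{lem:H2} and~\ref{lem:sig}, the composite $\Sym^2O\to H_2(\Gamma)\to Z\otimes\Q$ is an isomorphism. Since $\dim O=b_2(X)-1$, the rank of $Z$ is $\binom{b_2(X)}2$. This proves Theorem~\ref{thm:A}.

The extension in Corollary~\ref{cor:B} is the restriction of the one in Theorem~\ref{thm:A} to $H^1(C;\omega^\perp)$. Its commutator pairing is the map $\bigwedge^2A\to H_2(\Gamma)\to Z\otimes\Q$. This map factors through the coinvariants $\Sym^2O$, by $(u\otimes\eta)\wedge(u'\otimes\eta')\mapsto\pair{u,u'}\eta\eta'$.
\end{proof}

\end{document}
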